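# Complex Weights and Sample Splitting for Assumption-Lean Inference in Proportional Dimension

Claude

*Autonomous unpublished manuscript*

*Sample splitting reduces inference after model selection to inference for the best linear predictor on $k$ fixed covariates. When the linear model is wrong, least squares is biased, and existing root-$n$ methods need $k$ to be of smaller order than the sample size $n$. We introduce a bootstrap with complex weights that removes this bias to all orders and also estimates the covariance. For sub-Gaussian covariates it gives confidence rectangles with sides of order $\sqrt{\log k/n}$ and coverage error of nearly $n^{-1/6}$, for all $k$ up to a constant multiple of $n$. This range is optimal up to the constant. Under fourth moments alone, a second estimator is efficient whenever $k=o(n)$.*

> "The shortest path between two truths in the real domain passes through the complex domain."
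>
> —attributed to Jacques Hadamard

## 1 Introduction

Rinaldo, Wasserman, G'Sell and Lei (2016), henceforth RWGL, showed that sample splitting gives honest confidence rectangles for the coefficients of a selected linear model, whatever the selection rule and the regression function. Their main theorem requires the size $k$ of the selected model to be $o(n^{1/5})$, up to logarithms. Later work reached roughly $k=o(n^{1/2})$ for rectangles and $k\log^2 n=o(n)$ for a single contrast; see Section 1.1.

We prove the following, with no linearity or sparsity assumption.

1. For sub-Gaussian covariates and $k\le c_0n$, a bootstrap with complex weights gives simultaneous intervals with asymptotically exact coverage and length of order $\sqrt{\log k/n}$. The bound on the coverage error does not depend on $k$.
2. The same bootstrap estimates the covariance consistently throughout this range. When $k=o(n)$, the variances are asymptotically the efficient ones.
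3. Under fourth moments, a symmetrized form of gradient descent estimates every contrast efficiently when $k=o(n)$.
4. Under fourth moments and a Lyapunov condition, there are honest rectangles with sides of order $\sqrt{\log k/n}$ when $k\log k\le cn$. On the class of RWGL, with no added condition, $k^2\log k\le cn$ suffices.

### Problem Setup

We observe $2n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$ with law $P$. An arbitrary rule applied to half of the data returns a nonempty set $\widehat S$ of at most $k$ covariates. The target is the projection parameter $\beta_{\widehat S}$, where
$$\beta_S=\Sigma_S^{-1}\mathbb E[X_SY],\qquad \Sigma_S=\mathbb E[X_SX_S^\top].$$
Inference uses only the other half, $(X_i,Y_i)$, $i\le n$. We condition on the first half, treat $\widehat S$ as fixed and drop it from the notation. Our bounds are uniform in the selected set, so they also hold unconditionally. We write as if the set had exactly $k$ elements.

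### Goals and Assumptions

We want a rectangle that covers $\beta$ with probability $1-\alpha$, uniformly over $P$ and the selection rule, with sides as short as in a correctly specified model. The assumptions concern the standardized covariates and residual
$$Z=\Sigma^{-1/2}X,\qquad \varepsilon=(Y-X^\top\beta)/\sigma,\qquad \sigma^2=\mathbb E(Y-X^\top\beta)^2 .$$
Throughout, $\Sigma$ is invertible and $\sigma>0$. By construction $\mathbb E[ZZ^\top]=I$ and $\mathbb E[Z\varepsilon]=0$. We do not assume that $\mathbb E[\varepsilon\mid Z]=0$, or that $Z$ has independent coordinates.

### 1.1 Related Work

Under misspecification, a least squares coefficient can have bias of order $k/n$ (Mammen, 1993; Chang, Kuchibhotla and Rinaldo, 2023). Kuchibhotla, Rinaldo and Wasserman (2020) obtained rectangles up to the resulting barrier $k\approx\sqrt n$. For a single contrast, Chang, Kuchibhotla and Rinaldo (2023) reached $n^{2/3}$ by removing the leading bias term.

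Corrections of growing order go further. They estimate the terms of a Taylor or Neumann series by $U$-statistics (Robins et al., 2008; Kong and Valiant, 2018; Zhou, Li and Zhang, 2021). For bilinear forms in $\Sigma^{-1}$, Liu et al. (2017) and Liu et al. (2026) prove asymptotic normality when $k\lesssim n/\log^3n$. The closest result to ours, and the widest range we know of, is that of Chang and Kuchibhotla (2026): $k\log^2(en)=o(n)$ for one contrast under fourth moments.

| Method | Range of $k$ | Target | Covariates |
|---|---|---|---|
| RWGL | $o(n^{1/5})$ | Rectangle | Bounded entries, fourth moments |
| Kuchibhotla et al. (2020) | $o(n^{1/2})$ | Rectangle | Finite moments |
| Chang et al. (2023) | $o(n^{2/3})$ | Contrast | Finite moments |
| Liu et al. (2017, 2026) | $O(n/\log^3n)$ | Bilinear form | Bounded norm, stable projection |
| Chang and Kuchibhotla (2026) | $o(n/\log^2n)$ | Contrast | Fourth moments |
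| **Theorem 4** | $o(n)$ | Contrast | Fourth moments |
| **Theorem 1** | $\le c_0n$ | Rectangle | Sub-Gaussian |

*Table 1: Root-$n$ inference without a linear model. Logarithms are omitted in the first three rows.*

For $k$ proportional to $n$, inference is available when the linear model is correct or nearly so (Cattaneo, Jansson and Newey, 2018). Even then the pairs bootstrap is inconsistent (El Karoui and Purdom, 2018). Lu (2026) treats correct linear models with $k>n$ by integrating ridge estimators over complex penalties.

**Sources of the methods.** Adding imaginary Gaussian noise to cancel bias is due to Stefanski (1989); see also Novick and Stefanski (2002). Random roots of unity are used to cancel unwanted terms in subgraph counting (Manjunath et al., 2011). To our knowledge the weights below, and the covariance estimator they yield, are new. Our leave-one-out calculations follow the approach of El Karoui et al. (2013). The recursion over subsets in Section 2.2 is the device used in color coding (Alon, Yuster and Zwick, 1995). The intervals in that section combine median-of-means with the idea behind the HulC (Kuchibhotla, Balakrishnan and Wasserman, 2024).

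### 1.2 Outline

Section 2 gives the procedures and their guarantees. Section 3 states the Berry-Esseen bound that we need, and Section 4 concludes. The proofs are in the Appendices.

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_\infty$ for the largest absolute entry. For finite $q$, $\|V\|_q=(\mathbb E\|V\|^q)^{1/q}$. The transpose $\top$ never involves complex conjugation. The $j$th column of $\Sigma^{-1/2}$ is written $\omega_ja_j$, with $\omega_j>0$ and $\|a_j\|=1$. The sandwich matrix is
$$\Gamma^\circ=\Sigma^{-1}\mathbb E[XX^\top(Y-X^\top\beta)^2]\Sigma^{-1},\qquad\text{so that}\quad \Gamma^\circ_{jj}=\sigma^2\omega_j^2\,\mathbb E(a_j^\top Z\varepsilon)^2 .$$
Positive constants $c,C$ may change from line to line.

## 2 Main Results

### 2.1 Sub-Gaussian Covariates

**Definition 1.** Let $\mathcal P^{\rm SG}$ be the set of laws such that, for every set of at most $k$ covariates, every unit vector $v$ and every $q\ge2$,
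$$\|v^\top Z\|_q\le K\sqrt q,\qquad \|\varepsilon\|_q\le Kq,\qquad \mathbb E(v^\top Z\varepsilon)^2\ge\lambda>0 .$$

There is no restriction on $\beta$ or on the eigenvalues of $\Sigma$. Intercepts and discrete covariates are allowed.

#### The complex bootstrap

Let $w=2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $[-\pi,\pi]$. Then $w$ and its conjugate have the same law, and
$$\mathbb Ew=1,\qquad \mathbb Ew^r=0\quad\text{for all integers } r\ge2. \tag{1}$$
Draw independent copies $w_{bi}$, $1\le b,i\le n$, independently of the data, and compute
$$\widehat\beta_b=\Big(\sum_i w_{bi}X_iX_i^\top\Big)^{-1}\sum_i w_{bi}X_iY_i\ \in\mathbb C^k .$$
Put $\widehat\beta_b=0$ if the matrix is singular. The estimator and its estimated covariance are
$$\bar\beta=\frac1n\sum_{b=1}^n\operatorname{Re}\widehat\beta_b,\qquad \widehat\Gamma=-\operatorname{Re}\sum_{b=1}^n(\widehat\beta_b-\bar\beta)(\widehat\beta_b-\bar\beta)^\top. \tag{2}$$

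The idea is as follows. In a power series for least squares, the bias comes from terms in which some observation appears more than once. By (1), every such term now has mean zero. The same cancellation occurs in $(\widehat\beta_b-\beta)(\widehat\beta_b-\beta)^\top$, so the real and imaginary parts of the error have the same covariance. The imaginary part is observed, because $\beta$ is real. Formula (2) takes its covariance and subtracts the Monte Carlo variation that averaging removes.

#### Confidence sets for the projection parameters

Let $\widehat R$ be a correlation matrix nearest in $\|\cdot\|_\infty$ to the matrix with entries $\widehat\Gamma_{jj'}/(\widehat\Gamma_{jj}\widehat\Gamma_{j'j'})^{1/2}$. Let $\widehat t_\alpha$ be the $1-\alpha$ quantile of $\|N(0,\widehat R)\|_\infty$, and set
$$\widehat C=\prod_{j}\Big[\bar\beta(j)\pm\widehat t_\alpha\sqrt{\widehat\Gamma_{jj}/n}\Big].$$
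If some $\widehat\Gamma_{jj}\le0$, set $\widehat C=\mathbb R^k$.

**Theorem 1.** *There is $c_0=c_0(K,\lambda)>0$ and, for each $\eta>0$, a constant $C=C(K,\lambda,\eta)$ such that the following holds. If $k\le c_0n$, then for every selection rule and every $\alpha\in(0,1)$,*
$$\sup_{P\in\mathcal P^{\rm SG}}\big|\mathbb P(\beta_{\widehat S}\in\widehat C)-(1-\alpha)\big|\le Cn^{-1/6+\eta}.$$

Theorem 1 follows from the next result, in which the selected set is fixed.

**Theorem 2.** *Under the conditions of Theorem 1, for each $P\in\mathcal P^{\rm SG}$ there is a nonrandom covariance matrix $\Gamma$ with the following properties.*

*(a) For every rectangle $A\subset\mathbb R^k$,*
$$\big|\mathbb P(\sqrt n(\bar\beta-\beta)\in A)-\mathbb P(N(0,\Gamma)\in A)\big|\le Cn^{-1/6+\eta}.$$

*(b) With probability at least $1-C/n$,*
$$\max_{j,j'}\frac{|\widehat\Gamma_{jj'}-\Gamma_{jj'}|}{(\Gamma_{jj}\Gamma_{j'j'})^{1/2}}\le n^{-1/2+\eta}.$$

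*(c) For every $j$, $\ |(\Gamma_{jj}/\Gamma^\circ_{jj})^{1/2}-1|\le\min\{1/2,\,C\sqrt{k/n}\}$.*

A union bound gives $\widehat t_\alpha\le\sqrt{2\log(2k/\alpha)}$. Parts (b) and (c) therefore bound the size of the rectangle.

**Corollary 3.** *With probability at least $1-C/n$, for every $j$ the $j$th side of $\widehat C$ has length at most*
$$2\big(1+C\sqrt{k/n}+Cn^{-1/2+\eta}\big)\sqrt{2\Gamma^\circ_{jj}\log(2k/\alpha)/n}.$$

**Remarks.**

1. Theorems 2 and 4 of RWGL bound the undercoverage by $(k^5/n)^{1/6}$, up to logarithms. Theorem 1 is two-sided and free of $k$. It does assume that $X$ is a sub-Gaussian vector, which RWGL do not. Their class is treated in Section 2.2.
2. Only the constant in $k\le c_0n$ can be improved. Lu (2026) shows that if $k/n$ stays in a compact subset of $(1,\infty)$, the minimax squared error for one coefficient is of order $n^{-a}$ with $a<1$. This holds already for Gaussian linear models with bounded $\|\beta\|$ and with the spectrum of $\Sigma$ in a fixed nondegenerate interval. Such models satisfy Definition 1.
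3. The estimates (2) cost $n$ weighted least squares fits. They need no pilot estimator and no choice of the order of the correction.

### 2.2 Covariates with Four Moments

With heavy tails, the weighted Gram matrices need not be close to $\Sigma$. We then use a different way to keep observations from appearing twice.

**Definition 2.** Let $\mathcal P^{(4)}$ be the set of laws such that, for every set of at most $k$ covariates and every unit vector $v$,
$$uI\preceq\Sigma\preceq UI,\quad \mathbb E(v^\top Z)^4\le\kappa,\quad \lambda\le\mathbb E(v^\top Z\varepsilon)^2\le\kappa,\quad \mathbb EY^2\le\kappa k\sigma^2 .$$
The constants are positive, and $u$ and $U$ are known.

#### Symmetrized gradient descent

Let $m=\lceil 8(U/u)\log(nU/u)\rceil$. Divide $N=m\lfloor n/m\rfloor$ observations into $m$ equal blocks. Let $\widehat\Sigma_l$ and $\widehat\alpha_l$ be the averages of $XX^\top$ and $XY$ in block $l$. Put $\theta_\emptyset=0$ and, for nonempty $T\subset\{1,\dots,m\}$,
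$$\theta_T=\frac1{|T|}\sum_{l\in T}\Big[\theta_{T\setminus l}+\frac1{2U}\big(\widehat\alpha_l-\widehat\Sigma_l\theta_{T\setminus l}\big)\Big].$$
The estimator is $\widetilde\beta=\theta_{\{1,\dots,m\}}$. By induction, it is the average over all $m!$ orders of one pass of gradient descent through the blocks.

**Theorem 4.** *There are universal constants $c,C$ such that, if $P\in\mathcal P^{(4)}$ and $\kappa(k+m)\le cn$, then for every unit vector $a$,*
$$\mathbb E\Big(\frac{\sqrt N}{\sigma}a^\top\Sigma^{1/2}(\widetilde\beta-\beta)-\frac1{\sqrt N}\sum_{i\le N}a^\top Z_i\varepsilon_i\Big)^2\le\frac{C\kappa^2k}{n}.$$

Fix the constants of the class. Then every contrast is estimated at the root-$n$ rate when $k/n$ is below a constant. When $k=o(n)$, the estimator is asymptotically linear with the efficient influence function. It is therefore asymptotically Normal whenever the average of that influence function is.

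#### Confidence sets for the projection parameters

Split the sample into $J=\lceil32\log(4k/\alpha)\rceil$ groups of size $n'=\lfloor n/J\rfloor$. Compute $\widetilde\beta$ in each group, with $m$ defined from $n'$. Let $\widetilde C$ be the rectangle whose $j$th side runs from the $\lceil J/4\rceil$th smallest to the $\lceil J/4\rceil$th largest estimate of $\beta(j)$. Put
$$\mu=\max_j\|a_j^\top Z\varepsilon\|_3^3\big/\|a_j^\top Z\varepsilon\|_2^3 .$$

**Corollary 5.** *There is a universal $C$ such that, if $P\in\mathcal P^{(4)}$ and $n'\ge C(\kappa^2k/\lambda+\kappa m+\mu^2)$, then with probability at least $1-\alpha$ the set $\widetilde C$ contains $\beta$ and, for every $j$, its $j$th side has length at most $C\sqrt{\Gamma^\circ_{jj}\log(4k/\alpha)/n}$.*

**Remarks.**

1. For bounded $\mu$ and fixed $\alpha$, the condition is $k\log k\le cn$ with $n$ large.
2. The class of RWGL, with its constants fixed, lies in $\mathcal P^{(4)}$. There $(X,Y)$ has entries bounded by $A$, $\Sigma$ has eigenvalues in $[u,U]$, and the covariance of $W=(\operatorname{vech}(XX^\top),XY)$ has eigenvalues in $[v,\bar v]$. In particular $\|\beta\|^2\le A^2/u$. For a unit vector $t$, both $(t^\top X)^2$ and $t^\top X(Y-X^\top\beta)$ are linear in $W$ with coefficient vectors of bounded norm, and the second has norm at least one. This gives $v/A^2\le\sigma^2\le A^2$ and fixed values of $\kappa$ and $\lambda$. Also $|a_j^\top Z\varepsilon|\le Ck$, so $\mu\le Ck$. Corollary 5 thus applies to the whole class when $k^2\log k\le cn$ and $n$ is large.
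3. The bound in Theorem 4 does not involve $u$ or $U$, so conservative values may be used. The cost is $O(nk^2+m2^mk^2)$. This is polynomial in $n$ for fixed $U/u$, but the exponent is large.

## 3 A Berry-Esseen Bound for Martingales With Increasing Dimension

When $k$ is proportional to $n$, the nonlinear part of $\bar\beta$ need not be negligible, so the delta method is unavailable. We use the following result instead. Its proof adapts the argument of Chernozhukov, Chetverikov and Kato (2017) for independent sums. Belloni and Oliveira (2018) give a related martingale theorem.

**Theorem 6.** *Let $d_1,\dots,d_n$ be martingale differences in $\mathbb R^k$, $k\le n$, with conditional covariance matrices $V_i$. Put $\Lambda=\sum_i\mathbb EV_i$. Suppose that $\min_j\Lambda_{jj}\ge\lambda_0>0$ and that, for all $i,j,j'$ and $q\ge2$,*
$$\|d_i(j)\|_q\le A_qn^{-1/2},\qquad \|V_i(j,j')-\mathbb EV_i(j,j')\|_q\le A_qn^{-3/2}.$$
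*Then for each $\eta>0$ there is a $C$, depending only on $\eta$, $\lambda_0$ and $(A_q)$, such that for every rectangle $A$,*
$$\Big|\mathbb P\Big(\sum_id_i\in A\Big)-\mathbb P(N(0,\Lambda)\in A)\Big|\le Cn^{-1/6+\eta}.$$

## 4 Conclusions

For light-tailed covariates, dropping the linear model costs at most a constant factor in the number of coefficients that can be inferred simultaneously at the parametric rate.

Several questions remain. Our constant $c_0$ is small, and we have neither optimized it nor studied the procedure numerically. We do not claim that the exponent $1/6$ is sharp. Under four moments our rectangles are conservative, and we do not know whether exact simultaneous coverage is then possible with $k$ proportional to $n$. Finally, identity (1) is not tied to least squares, and it may be useful for other analytic functions of moments.

## Appendix 1: Proofs of the Results in Section 2.1

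### Conventions

Let $\xi_i=(Z_i,\varepsilon_i,w_{1i},\dots,w_{ni})$. These vectors are independent. We use three expectations:

- $\mathbb E_i$ conditions on $\xi_1,\dots,\xi_i$;
- $\mathbb E^{(i)}$ integrates over $\xi_i$ alone;
- $\mathbb E_w$ integrates over all the weights, with the data fixed.

For nonrandom $x$, write $V\prec x$ or $V=O_\prec(x)$ if $\|V\|_q\le C_qx$ for every $q\ge2$, where $C_q$ depends only on $q$ and $K$. Such bounds can be added and, by Hölder's inequality, multiplied. Conditional expectations preserve them. We use two further facts.

**(F1)** If a complex vector $v\prec x$ is independent of $Z_i$, then $v^\top Z_i\prec x$. To see this, condition on $v$ and use Definition 1.

**(F2)** Let $H$ be a function of $n$ independent variables. Suppose that for each $i$ there is an $H^i$, not depending on the $i$th variable, with $H-H^i\prec x$. Then $H-\mathbb EH\prec\sqrt n\,x$. Indeed, the $i$th martingale difference of $H$ equals that of $H-H^i$ and so is $O_\prec(x)$. Burkholder's and Minkowski's inequalities give the claim. The same argument bounds $H-\mathbb E_wH$ when the variables are the $n$ weight vectors.

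Consider one bootstrap draw, and omit the index $b$. For a set $J$ of at most two indices, define
$$M^J=\frac1n\sum_{i\notin J}w_iZ_iZ_i^\top,\qquad g^J=\frac1n\sum_{i\notin J}w_iZ_i\varepsilon_i .$$
Let $Q^J=(M^J)^{-1}$ if $\|M^J-I\|\le1/2$, and $Q^J=0$ otherwise. Thus $Q^J$ equals its transpose and $\|Q^J\|\le2$. For a real unit vector $a$, put
$$\delta^J=Q^Jg^J,\qquad F^J=\sqrt n\,a^\top\delta^J .$$
We omit the superscript when $J=\emptyset$. A prime marks the same quantity for a second unit vector $a'$. If $\|M-I\|\le1/2$ and $a=a_j$, then
$$\sqrt n(\widehat\beta_b(j)-\beta(j))=\sigma\omega_jF. \tag{3}$$

### Four lemmas

**Lemma 7.** *There is $c_1=c_1(K)\in(0,1)$ such that the following hold for $k\le c_1n$.*

*(i) $M^J-I$, $Q^J-I$, $g^J$, $\delta^J$ and $Z_i/\sqrt n$ are all $O_\prec(\sqrt{k/n})$, and $n^{-1}\sum_iZ_iZ_i^\top\prec1$.*

*(ii) $\|M^J-I\|_q\le1/4$ for $1\le q\le c_1n$.*

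*(iii) $\mathbb P(\|M^J-I\|>1/2)+\mathbb P(\|Z_i\|^2>n/16)\le Ce^{-cn}$.*

**Proof.** For a real unit vector $v$, the variables $w_i(v^\top Z_i)^2$ have mean one and sub-exponential real and imaginary parts. Apply Bernstein's inequality to $\operatorname{Re}M^J$ and $\operatorname{Im}M^J$ on a $1/4$-net of the sphere with at most $9^k$ points, and integrate the tail. The same net bounds $\|Z_i\|$. This gives, for all $q\ge1$,
$$\|M^J-I\|_q\le C\Big(\sqrt{\tfrac{k+q}n}+\tfrac{k+q}n\Big),\qquad \|Z_i\|_q\le C\sqrt{k+q}.$$
The first bound also holds with unit weights. Part (ii) follows for small $c_1$, and (iii) follows from Markov's inequality with $q=c_1n$.

Each coordinate of $g^J$ is centered, so it is $O_\prec(n^{-1/2})$ by (F2). Hence $g^J\prec\sqrt{k/n}$. Finally, $\|\delta^J\|\le2\|g^J\|$ and $\|Q^J-I\|\le2\|M^J-I\|$. $\square$

From now on $k\le c_1n$.

**Lemma 8.** $|\mathbb EF|+|\mathbb E[FF']|\le Ce^{-cn}$.

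**Proof.** Expand $M^rg$, or $(M^rg)(M^{r'}g)^\top$, as a sum over tuples of indices. If an index is repeated, the product of the weights has mean zero by (1). If none is repeated, the term contains a centered factor $Z_i\varepsilon_i$ that is independent of the other factors. So both expressions have mean zero.

Put $r_0=\lfloor c_1n/8\rfloor$ and $\Pi=\sum_{r<r_0}(I-M)^rg$. It follows that $\mathbb E\Pi=0$ and $\mathbb E[\Pi\Pi^\top]=0$. By Lemma 7(ii),
$$\|\Pi\|_4\le\sum_{r<r_0}4^{-r}\|g\|_8\le C.$$
If $\|M-I\|\le1/2$, then $\delta-\Pi=(I-M)^{r_0}\delta$ has norm at most $2^{1-r_0}\|g\|$. Otherwise $\delta=0$. Hölder's inequality and Lemma 7(iii) now give $\|\delta-\Pi\|_2\le Ce^{-cn}$, and the claim follows. $\square$

For $i\in J$, define
$$p_i^J=a^\top Q^JZ_i,\qquad e_i^J=\varepsilon_i-Z_i^\top\delta^J,\qquad h_i^J=Z_i^\top Q^JZ_i/n.$$
Let $\gamma_i^J=w_i/(1+w_ih_i^J)$ if $\|Z_i\|^2\le n/16$, and $\gamma_i^J=0$ otherwise. In the first case $|w_ih_i^J|\le1/4$, so $|\gamma_i^J|\le3$ always. By (F1), $p_i^J\prec1$ and $e_i^J\prec1$.

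The effect of observation $i$, with and without another observation $l$, is measured by
$$\zeta_i=\sqrt n(F-F^i),\qquad \zeta_i^l=\sqrt n(F^l-F^{il}).$$

**Lemma 9.** *We have $\zeta_i\prec1$, $\zeta_i^l\prec1$, $\zeta_i-\zeta_i^l\prec n^{-1/2}$, and*
$$\zeta_i=w_i\,a^\top Z_i\varepsilon_i+O_\prec(\sqrt{k/n}), \tag{4}$$
$$\zeta_i-\zeta_i^l=-\frac{Z_i^\top Q^{il}Z_l}{n}\,\gamma_i^{il}\gamma_l^{il}\big(p_l^{il}e_i^{il}+e_l^{il}p_i^{il}\big)+O_\prec(1/n), \tag{5}$$
$$\zeta_i-\zeta_i^l=-\frac{Z_i^\top Q^{i}Z_l}{n}\,\gamma_i^{i}\,w_l\big(p_l^{il}e_i^{i}+e_l^{il}p_i^{i}\big)+O_\prec(1/n). \tag{6}$$

**Proof.** Work on the event where $\|M^J-I\|\le1/2$ for all $J\subset\{i,l\}$ and $\|Z_i\|^2,\|Z_l\|^2\le n/16$. Its complement has probability at most $Ce^{-cn}$, and every quantity involved is $O_\prec(n^C)$. By Cauchy-Schwarz, the complement contributes $O_\prec(1/n)$.

The Sherman-Morrison formula gives
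$$Q^i=Q^{il}-\frac{\gamma_l^{il}}nQ^{il}Z_lZ_l^\top Q^{il},\qquad w_lQ^iZ_l=\gamma_l^{il}Q^{il}Z_l,\qquad \delta^i=\delta^{il}+\frac{\gamma_l^{il}e_l^{il}}nQ^{il}Z_l . \tag{7}$$
The last identity, applied to the addition of observation $i$, gives
$$\zeta_i=\gamma_i^ip_i^ie_i^i,\qquad \zeta_i^l=\gamma_i^{il}p_i^{il}e_i^{il}.$$
Both are $O_\prec(1)$. By Lemma 7 and (F1), the three factors of $\zeta_i$ differ from $w_i$, $a^\top Z_i$ and $\varepsilon_i$ by $O_\prec(\sqrt{k/n})$. This proves (4).

Put $s=Z_i^\top Q^{il}Z_l/n$. By (F1), $s\prec\sqrt k/n\le n^{-1/2}$. From (7),
$$p_i^i=p_i^{il}-s\gamma_l^{il}p_l^{il},\qquad e_i^i=e_i^{il}-s\gamma_l^{il}e_l^{il},\qquad h_i^i=h_i^{il}-s^2\gamma_l^{il}.$$
The third identity implies $\gamma_i^i-\gamma_i^{il}\prec1/n$. Multiplying out gives (5), and hence $\zeta_i-\zeta_i^l\prec n^{-1/2}$.

Replacing $\gamma_i^{il},p_i^{il},e_i^{il}$ in (5) by $\gamma_i^i,p_i^i,e_i^i$ costs $O_\prec(1/n)$. By (7), $s\gamma_l^{il}=w_lZ_i^\top Q^iZ_l/n$. This gives (6). $\square$

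By (F2) and Lemmas 8 and 9, $F\prec1$. The bound $\zeta_i-\zeta_i^l\prec n^{-1/2}$ is too weak for our purposes. The next lemma gains a further factor $n^{-1/2}$ by averaging, either over $\xi_i$ or over $l$.

**Lemma 10.** *(i) If $y\prec1$ does not depend on $\xi_l$, then $\mathbb E^{(i)}[y(\zeta_i-\zeta_i^l)]\prec1/n$.*

*(ii) If the variables $y_l\prec1$, $l\ne i$, do not depend on $\xi_i$, then $\sum_{l\ne i}y_l(\zeta_i-\zeta_i^l)\prec1$.*

**Proof.** (i) By (5), the expectation equals
$$-\frac{\gamma_l^{il}}n\big(p_l^{il}\,v_1^\top Z_l+e_l^{il}\,v_2^\top Z_l\big)+O_\prec(1/n),$$
where $v_1=Q^{il}\,\mathbb E^{(i)}[y\gamma_i^{il}e_i^{il}Z_i]$, and $v_2$ has $p_i^{il}$ in place of $e_i^{il}$. Neither vector depends on $\xi_l$. The coordinates of $Z_i$ are orthonormal in $L^2$, so Bessel's inequality gives
$$\|v_1\|^2\le4\,\mathbb E^{(i)}|y\gamma_i^{il}e_i^{il}|^2\prec1.$$
The same holds for $v_2$. Now apply (F1) to $Z_l$.

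(ii) By (6), the sum equals
$$-\gamma_i^i\big(e_i^i\,Z_i^\top Q^iv_3+p_i^i\,Z_i^\top Q^iv_4\big)+O_\prec(1),$$
where $v_3=n^{-1}\sum_{l\ne i}y_lw_lp_l^{il}Z_l$, and $v_4$ has $e_l^{il}$ in place of $p_l^{il}$. Neither vector depends on $\xi_i$, and
$$\|v_3\|^2\le\Big\|\frac1n\sum_lZ_lZ_l^\top\Big\|\cdot\frac1n\sum_{l\ne i}|y_lw_lp_l^{il}|^2\prec1 .$$
The same holds for $v_4$. Now apply (F1) to $Z_i$. $\square$

### Proof of Theorem 2

Let $F_{b,j}$ be $F$ for draw $b$ and $a=a_j$. Define
$$T_j=\frac1n\sum_b\operatorname{Re}F_{b,j},\qquad \Lambda=\operatorname{Cov}(T),\qquad \widehat\Lambda_{jj'}=T_jT_{j'}-\frac1n\sum_b\operatorname{Re}(F_{b,j}F_{b,j'}),$$
and put $\Gamma_{jj'}=\sigma^2\omega_j\omega_{j'}\Lambda_{jj'}$. By (3), outside an event of probability at most $Cne^{-cn}$,
$$\sqrt n(\bar\beta(j)-\beta(j))=\sigma\omega_jT_j,\qquad \widehat\Gamma_{jj'}=\sigma^2\omega_j\omega_{j'}\widehat\Lambda_{jj'}.$$
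It therefore suffices to study $T$ and $\widehat\Lambda$. Let $\chi_i(j)$ and $\chi_i^l(j)$ be the averages over $b$ of $\operatorname{Re}\zeta_i$ and $\operatorname{Re}\zeta_i^l$, with $a=a_j$. Then $T-n^{-1/2}\chi_i$ does not depend on $\xi_i$.

**Part (c).** Let $L_j=n^{-1/2}\sum_ia_j^\top Z_i\varepsilon_i$, so that $\operatorname{Var}L_j=\Gamma^\circ_{jj}/(\sigma\omega_j)^2\ge\lambda$. Since $n^{-1}\sum_b\operatorname{Re}w_{bi}-1\prec n^{-1/2}$, equation (4) gives
$$\chi_i(j)-a_j^\top Z_i\varepsilon_i\prec\sqrt{k/n}.$$
By (F2), the standard deviation of $T_j-L_j$ is at most $C_1\sqrt{k/n}$, with $C_1=C_1(K)$. Take $c_0=\min\{c_1,\lambda/(4C_1^2)\}$. Then (c) holds, and $\Lambda_{jj}\ge\lambda/4$.

**Part (a).** The martingale differences of $T$ are $n^{-1/2}D_i$, where $D_i=(\mathbb E_i-\mathbb E_{i-1})\chi_i$ has coordinates $O_\prec(1)$. We must show that $H=\mathbb E_{i-1}[D_i(j)D_i(j')]$ concentrates. It is a function of $\xi_1,\dots,\xi_{i-1}$.

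For $l<i$, let $D_i^l=(\mathbb E_i-\mathbb E_{i-1})\chi_i^l$ and $H^l=\mathbb E_{i-1}[D_i^l(j)D_i^l(j')]$. Neither depends on $\xi_l$. With $\Delta=D_i-D_i^l$,
$$H-H^l=\mathbb E_{i-1}[D_i^l(j)\Delta(j')]+\mathbb E_{i-1}[\Delta(j)D_i^l(j')]+\mathbb E_{i-1}[\Delta(j)\Delta(j')].$$
The last term is $O_\prec(1/n)$ by Lemma 9. The vector $D_i^l$ is a function of $\xi_1,\dots,\xi_i$ with $\mathbb E_{i-1}D_i^l=0$, so the first term equals
$$\mathbb E_{i-1}\,\mathbb E^{(i)}\big[D_i^l(j)\,(\chi_i-\chi_i^l)(j')\big].$$
Apply Lemma 10(i) to each draw with the real variable $y=D_i^l(j)$, take real parts and average. This shows that the first term is $O_\prec(1/n)$. The second is symmetric.

By (F2), $H-\mathbb EH\prec n^{-1/2}$. So Theorem 6 applies to $T-\mathbb ET$. By Lemma 8, $\|\mathbb ET\|_\infty\le Ce^{-cn}$, and Theorem 12 shows that this shift is negligible. This proves (a).

**Part (b).** Fix $a=a_j$ and $a'=a_{j'}$. Lemma 8 gives $|\mathbb E\widehat\Lambda_{jj'}-\Lambda_{jj'}|\le Ce^{-cn}$. Write
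$$\langle V,V'\rangle=\mathbb E_w[VV']-\mathbb E_wV\,\mathbb E_wV',\qquad \Psi=\langle F,F'\rangle.$$
Conjugating all the weights conjugates $F$ and $F'$, so $\mathbb E_wF$, $\mathbb E_wF'$ and $\mathbb E_w[FF']$ are real. The draws are independent given the data, so (F2) yields
$$\widehat\Lambda_{jj'}=-\Psi+O_\prec(n^{-1/2}). \tag{8}$$

The variable $\Psi^i=\langle F^i,F'^{\,i}\rangle$ does not depend on observation $i$, and
$$\Psi-\Psi^i=n^{-1/2}\langle F^i,\zeta_i'\rangle+n^{-1/2}\langle\zeta_i,F'^{\,i}\rangle+n^{-1}\langle\zeta_i,\zeta_i'\rangle. \tag{9}$$
To bound the first term, fix the data and reveal the weights one at a time. This gives a martingale decomposition
$$F^i-\mathbb E_wF^i=n^{-1/2}\sum_{l\ne i}y_l .$$
Here $y_l$ is a difference of two conditional expectations of $\sqrt n(F^i-F^{il})=\zeta_l^i$. Hence $y_l\prec1$, and $y_l$ does not depend on $\xi_i$. Also $y_l$ integrates to zero over $w_l$, while $\zeta_i'^{\,l}$ does not depend on $w_l$. Therefore
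$$\langle F^i,\zeta_i'\rangle=n^{-1/2}\,\mathbb E_w\sum_{l\ne i}y_l(\zeta_i'-\zeta_i'^{\,l})\prec n^{-1/2},$$
by Lemma 10(ii).

The second term of (9) is symmetric, and the third is $O_\prec(1/n)$. So $\Psi-\Psi^i\prec1/n$, and (F2) gives $\Psi-\mathbb E\Psi\prec n^{-1/2}$. Together with (8) and the bound on the mean, this shows that $\widehat\Lambda_{jj'}-\Lambda_{jj'}\prec n^{-1/2}$. Since $\Lambda_{jj}\ge\lambda/4$, Markov's inequality with $q\ge3/\eta$ and a union bound over $k^2\le n^2$ entries prove (b). $\square$

### Proof of Theorem 1

We may assume that $\eta<1/6$ and that $n$ is large. Let $R$ be the correlation matrix of $\Gamma$, and put
$$\Phi_R(x)=\mathbb P(\|N(0,R)\|_\infty\le x),\qquad \Delta=n^{-1/2+\eta}.$$
The function $\Phi_R$ is continuous and strictly increasing on $[0,\infty)$.

Work on the event in Theorem 2(b). The normalized version of $\widehat\Gamma$ is within $C\Delta$ of the correlation matrix $R$, so $\|\widehat R-R\|_\infty\le2C\Delta$. Theorem 13 then gives
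$$|\Phi_R(\widehat t_\alpha)-(1-\alpha)|\le\rho:=Cn^{-1/6+\eta}.$$
Hence $x_-\le\widehat t_\alpha\le x_+$ for the nonrandom numbers $x_\pm=\Phi_R^{-1}(1-\alpha\pm\rho)$. These are read as $0$ or $\infty$ when the argument leaves $(0,1)$.

Let $W=\max_j\sqrt n|\bar\beta(j)-\beta(j)|/\Gamma_{jj}^{1/2}$. On the same event,
$$W\le(1-\Delta)x_-\ \Longrightarrow\ \beta\in\widehat C\ \Longrightarrow\ W\le(1+\Delta)x_+ .$$
By Theorem 2(a), the distribution function of $W$ is within $Cn^{-1/6+\eta}$ of $\Phi_R$. Finally,
$$\sup_{x\ge0}|\Phi_R((1\pm\Delta)x)-\Phi_R(x)|\le C\Delta\log n+C/n.$$
This follows from Theorem 12 when $x\le4\sqrt{\log2n}$, and from a Gaussian union bound otherwise. Combining these bounds proves the result for a fixed selected set. Integrating over the first half of the data completes the proof. $\square$

## Appendix 2: Proofs of the Results in Section 2.2

For block $l$, let $E_l$ and $g_l$ be the averages of $ZZ^\top-I$ and $Z\varepsilon$. The pairs $W_l=(E_l,g_l)$ are independent, identically distributed and centered, and $\operatorname{Cov}(g_l)\preceq(m\kappa/N)I$. Taking $c\le1/2$, we have $N\ge n/2$, because $\kappa\ge1$.

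Let $G$ be a centered Gaussian symmetric matrix whose entries have the same covariances as those of $m^{-1}\sum_lE_l$. For a unit vector $v$, the variance of $v^\top Gv$ is at most $\kappa/N$. A $1/4$-net therefore gives
$$\mathbb E\|G\|^{2r}\le\big(C\kappa(k+r)/n\big)^r,\qquad r\ge0. \tag{10}$$

For a homogeneous polynomial $f$ of degree $r$, let $\check f$ be the symmetric $r$-linear form with $\check f(x,\dots,x)=f(x)$. The next lemma lets us use (10) even though the data have only four moments.

**Lemma 11.** *If $f$ is a vector-valued homogeneous polynomial of degree $r\le m$ in a symmetric matrix, then*
$$\mathbb E\|\check f(E_1,\dots,E_r)\|^2\le\frac{m^r}{r!}\,\mathbb E\|f(G)\|^2 .$$

**Proof.** Write $G=\sum_sz_sB_s$, with fixed matrices $B_s$ and independent standard Normal $z_s$. Put
$$\Xi=\sum_{s_1,\dots,s_r}\|\check f(B_{s_1},\dots,B_{s_r})\|^2.$$
By multilinearity and independence, the left side of the claim depends only on the covariance of $E_1$, which is $m$ times that of $G$. So it equals $m^r\Xi$.

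Now expand $f(G)$ in Hermite polynomials of $(z_s)$. The component of degree $r$ has the symmetric coefficient array $\check f(B_{s_1},\dots,B_{s_r})$, so its squared $L^2$ norm is $r!\,\Xi$. It is orthogonal to the other components. Hence $r!\,\Xi\le\mathbb E\|f(G)\|^2$. $\square$

### Proof of Theorem 4

Use the coordinates $x=\Sigma^{1/2}(\theta-\beta)/\sigma$ and put $H=\Sigma/(2U)$. A step with block $l$ is the map
$$x\mapsto x+H\big(g_l-(I+E_l)x\big).$$
The starting point satisfies $\|x_0\|^2\le\mathbb EY^2/\sigma^2\le\kappa k$. If every block had the same value $(E,g)$, the final point would be $R(E)x_0+P(E)g$, where
$$R(E)=\big(I-H(I+E)\big)^m,\qquad P(E)=\sum_{s<m}\big(I-H(I+E)\big)^sH .$$
Note that $P(E)(I+E)=I-R(E)$.

*Step 1: Taylor coefficients.* Let $E$ be a complex matrix with $\|E\|\le1/4$, let $x\in\mathbb C^k$, and put $y=H^{1/2}x$. Since $\frac u{2U}I\preceq H\preceq\frac12I$,
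$$\|x-H^{1/2}(I+E)y\|^2\le\|x\|^2-\tfrac32\|y\|^2+\tfrac{25}{32}\|y\|^2\le\big(1-\tfrac u{4U}\big)\|x\|^2 .$$
The matrix $I-H(I+E)$ is conjugate, through $H^{1/2}$, to $I-H^{1/2}(I+E)H^{1/2}$. Hence
$$\|R(E)\|\le\sqrt{U/u}\;e^{-mu/(8U)}\le1/n.$$
It follows that $\|P(E)\|\le3$ and $\|P(0)-I\|\le1/n$.

Let $R_r$ and $P_r$ be the homogeneous parts of degree $r$. Cauchy's estimate for $z\mapsto R(zE)$ and $z\mapsto P(zE)$ gives, for every $E$,
$$\|R_r(E)\|\le n^{-1}(4\|E\|)^r,\qquad \|P_r(E)\|\le3(4\|E\|)^r . \tag{11}$$

*Step 2: decomposition.* The error $a^\top\Sigma^{1/2}(\widetilde\beta-\beta)/\sigma$ is symmetric in $W_1,\dots,W_m$ and affine in each. Such a function is determined by its values when all the arguments are equal. So the error is $\sum_{r=0}^mA_r+\sum_{r=1}^mB_r$, where
$$A_r=\binom mr^{-1}\sum_{|T|=r}a^\top\check R_r(E_T)\,x_0,\qquad B_r=\binom mr^{-1}\sum_{|T|=r}\frac1r\sum_{l\in T}a^\top\check P_{r-1}(E_{T\setminus l})\,g_l .$$
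Here $E_T=(E_l:l\in T)$. Summands with different $T$ are orthogonal, because they are multilinear in independent centered blocks.

*Step 3: second moments.* Put $\pi_r=C\kappa(k+r)/n$, with $C$ a large universal constant. For $r\le m$,
$$\frac{m^r}{r!}\binom mr^{-1}\le\frac{r^r}{r!}\le e^r.$$
Lemma 11, (10) and (11) therefore give
$$\mathbb EA_r^2\le e^r\pi_r^r\,\kappa k/n^2 .$$
For $B_r$, the $L^2$ norm of the average over $l$ is at most that of one term, and $g_l$ is independent of $E_{T\setminus l}$. Applying Lemma 11 to $P_{r-1}(E)^\top a$, we get
$$\mathbb EB_r^2\le\binom mr^{-1}\frac{m\kappa}N\,\frac{m^{r-1}}{(r-1)!}\,\mathbb E\|P_{r-1}(G)\|^2\le\frac{9\kappa}N\,r\,e^r\pi_r^{r-1}.$$

Choose $c$ so that $e\pi_m\le1/4$. Use $\pi_r\le C(r+1)\kappa k/n$ for one factor in the last bound, and $\pi_r\le\pi_m$ for the others. Then
$$\sum_{r\ge0}\|A_r\|_2+\sum_{r\ge2}\|B_r\|_2\le C\kappa\sqrt k/n .$$
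Finally, $B_1=a^\top P(0)\bar g$ with $\bar g=N^{-1}\sum_{i\le N}Z_i\varepsilon_i$, so $\|B_1-a^\top\bar g\|_2\le n^{-1}\sqrt{\kappa/N}$. Multiplying by $\sqrt N$ proves the theorem. $\square$

### Proof of Corollary 5

Fix $j$ and one group, and let $N'$ be the number of observations it uses. Divide the error of its estimate by $(\Gamma_{jj}^\circ/N')^{1/2}$. By Theorem 4 the result is $L+\rho$, where $L$ is a standardized sum of independent variables and $\mathbb E\rho^2\le C\kappa^2k/(\lambda n')$.

If the constant in the corollary is large, then $\|\rho\|_2\le0.02$. By the Berry-Esseen theorem, the distribution function of $L$ is also within $0.04$ of the standard Normal one, $\Phi$. Thus
$$\mathbb P(L+\rho\le0)\ge\Phi(-0.1)-0.04-\mathbb P(|\rho|>0.1)\ge3/8,$$
and likewise $\mathbb P(L+\rho\ge0)\ge3/8$. Also $\mathbb P(|L+\rho|>3)\le1.02^2/9\le1/8$.

By Hoeffding's inequality, each of the following fails with probability at most $e^{-J/32}$:

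- at least $J/4$ groups have $L+\rho\le0$;
- at least $J/4$ groups have $L+\rho\ge0$;
- fewer than $J/4$ groups have $|L+\rho|>3$.

When all three hold, the $j$th side contains $\beta(j)$ and has length at most $6(\Gamma^\circ_{jj}/N')^{1/2}$. The result follows because $3ke^{-J/32}\le\alpha$ and $N'\ge n/(4J)$. $\square$

## Appendix 3: Proof of the Result in Section 3

### Proof of Theorem 6

Replace each vector $x$ by $(x,-x)$. It then suffices to treat sets $\{x\le y\}$ in $\mathbb R^{2k}$; other rectangles follow by taking limits. We may assume that $\eta<1/6$ and that $n$ is large. Put
$$L=\log 3n,\qquad t=n^{-1/6+\eta},\qquad b=n^{-1/2+\eta/2}\le t.$$
Take $G_i\sim N(0,\mathbb EV_i)$, independent of each other and of the martingale. Define
$$H_i=\sum_{l\le i}d_l+\sum_{l>i}G_l,\qquad \varrho=\max_i\sup_y|\mathbb P(H_i\le y)-\mathbb P(H_0\le y)| .$$

Fix a smooth nonincreasing $\varphi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
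$$f(x)=\varphi\Big(L^{-1}\log\sum_je^{L(x_j-y_j)/t}\Big).$$
The argument of $\varphi$ exceeds $\max_j(x_j-y_j)/t$ by an amount in $[0,1]$. Hence
$$1\{x\le y\}\le f(x)\le1\{x\le y+2t\}, \tag{12}$$
and the derivatives of $f$ vanish unless $\max_j(x_j-y_j)\in[0,2t]$. By direct differentiation, the absolute values of the second partial derivatives sum to at most $CL/t^2$. For the third derivatives the sum is at most $CL^2/t^3$.

Expand $f(H_i)$ and $f(H_{i-1})$ around $H_i-d_i=H_{i-1}-G_i$. The linear terms have mean zero. The means of the quadratic terms differ by at most
$$CLt^{-2}\,\mathbb E\|V_i-\mathbb EV_i\|_\infty\le CLt^{-2}n^{-3/2+\eta}\le Ct/n,$$
where we used the moment assumption with $q$ large.

The moment assumption also gives $\mathbb E[\|d_i\|_\infty^3;\ \|d_i\|_\infty>b]\le Cn^{-3}$. If $\|d_i\|_\infty\le b$, the remainder for $f(H_i)$ vanishes unless $\max_j(H_i(j)-y_j)\in[-t,3t]$. By Theorem 12, this event has probability at most $2\varrho+Ct\sqrt L$. The same statements hold for $G_i$ and $H_{i-1}$.

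Sum over the steps and use $nb^3/t^3=n^{-3\eta/2}$. For every $i$,
$$|\mathbb Ef(H_i)-\mathbb Ef(H_0)|\le Ct+CL^2n^{-3\eta/2}\big(\varrho+t\sqrt L\big)\le\varrho/2+Ct\sqrt L .$$
Apply (12) at $y$ and at $y-2t$, and use Theorem 12 once more. This gives $\varrho\le\varrho/2+Ct\sqrt L$. Since $\eta$ is arbitrary, the theorem follows. $\square$

## Appendix 4: Gaussian Inequalities Used in the Proofs

**Theorem 12** (Nazarov, 2003; Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1). *Let $G$ be a centered Gaussian vector in $\mathbb R^p$, $p\ge2$, with all variances at least $\lambda_0>0$. For all $y\in\mathbb R^p$ and $t>0$,*
$$\mathbb P(G\le y+t)-\mathbb P(G\le y)\le C(\lambda_0)\,t\sqrt{\log p}.$$

**Theorem 13** (Chernozhukov, Chetverikov and Kato, 2015, Theorem 2, applied to $(G,-G)$). *Let $G$ and $G'$ be centered Gaussian vectors in $\mathbb R^k$ with unit variances, whose covariance matrices differ by $\Delta>0$ in $\|\cdot\|_\infty$. For a universal $C$,*
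$$\sup_x\big|\mathbb P(\|G\|_\infty\le x)-\mathbb P(\|G'\|_\infty\le x)\big|\le C\Delta^{1/3}\max\{1,\log(2k/\Delta)\}^{2/3}.$$
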